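\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corl}{Corollary}
\newtheorem{rems}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stochastic flows on a star graph driven by correlated white noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation on a star graph in which each ray is driven by a white noise, the covariance matrix of the noises being arbitrary. We classify all its solutions among stochastic flows of kernels. The case of a single noise is Hajri's theorem. With three or more distinct noises, new solutions appear, indexed by finite measures on $[0,1]$. For independent noises, this solves the classification problem left open by Hajri and Raimond.
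\end{abstract}
\textbf{Key words}: Stochastic flows of kernels, Walsh Brownian motion, interface SDE, Howitt--Warren flows.

\section{Introduction and main results.}

In the theory of Le Jan and Raimond \cite{LR1}, an SDE without strong uniqueness may have many solutions which are flows of kernels. For Tanaka's equation, these are indexed by the probability measures on $[0,1]$ with mean $\frac12$ \cite{LR2}. Hajri \cite{H} extended this to a star graph whose $i$th ray is driven by $\eps_iW$, where $W$ is one white noise and $\eps_i=\pm1$. He found a single solution when the rays with $\eps_i=1$ have total weight $\alpha^+=\frac12$. Otherwise, solutions are indexed by pairs $(m^+,m^-)$ of probability measures on simplices.

Hajri and Raimond \cite{HR1} then showed how flows on a metric graph, driven by any Gaussian family of noises on the edges, are assembled from flows on star graphs. In \cite{HR2} they studied the interface SDE, in which the rays carry independent noises. With two rays the solution is unique (see also \cite{P,LR3}). With three or more rays they found two solutions, a coalescing flow and a Wiener flow, and left the classification open. The question is raised again in \cite{HA}. Our aim is to classify the solutions on a star graph for every covariance matrix.

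\begin{defin}(Graph and noise.)
Let $\alpha_1,\dots,\alpha_N>0$ have sum $1$. The graph $G$ consists of $N$ rays $D_i=\{r\vec e_i:r\ge0\}$ glued at $0$, with geodesic distance $d$. Put $|x|=d(x,0)$ and $D_i^*=D_i\setminus\{0\}$. Let $\mathcal D$ be the set of $f$ such that each $f_i(r)=f(r\vec e_i)$ is $C^2$ on $[0,\infty[$ with bounded first and second derivatives, and $\sum_i\alpha_if_i'(0)=0$.

Let $W=(W^1,\dots,W^N)$ be an $\R^N$-valued white noise with $E[W^i_{s,t}W^j_{s,t}]=c_{ij}(t-s)$ and $c_{ii}=1$. Set
$$\sigma^2=\sum_{i,j}\alpha_i\alpha_jc_{ij}.$$
The relation $c_{ij}=1$ divides the rays into classes $I_1,\dots,I_M$, so that $M$ is the number of distinct noises. Put $\bar\alpha_k=\sum_{i\in I_k}\alpha_i$. Identifying the rays of each class gives a star graph $\bar G$ with $M$ rays and weights $\bar\alpha_k$, and a projection $x\mapsto\bar x$.
\end{defin}

\begin{defin}(Equation $(E)$.)
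A stochastic flow of kernels $K$ on $G$ solves $(E)$ if for all $s\le t$, $x\in G$ and $f\in\mathcal D$, a.s.
$$K_{s,t}f(x)=f(x)+\sum_{i=1}^N\int_s^tK_{s,u}(1_{D_i^*}f')(x)\,W^i(du)+\frac12\int_s^tK_{s,u}f''(x)\,du.$$
\end{defin}

For every covariance, $(E)$ has a unique $\sigma(W)$-measurable solution $K^W$, the Wiener solution (Lemma \ref{wiener}). The other solutions are described by two parameter sets.
\begin{itemize}
\item $\mathcal M$ is the set of $m=(m_1,\dots,m_M)$, where $m_k$ is a probability measure on $\{u\in[0,1]^{I_k}:\sum u_i=1\}$ with $\int u_i\,m_k(du)=\alpha_i/\bar\alpha_k$.
\item $\mathcal S$ is the set of finite measures $\nu$ on $[0,1]$ invariant under $q\mapsto1-q$.
\end{itemize}

\begin{thm}\label{main}
(1) If $\sigma=0$, then $K^W$ is the only solution of $(E)$.

(2) If $\sigma>0$ and $M\le2$, there are solutions $K^m$, $m\in\mathcal M$, such that every solution has the law of exactly one of them.

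(3) If $\sigma>0$ and $M\ge3$, there are solutions $K^{m,\nu}$, $(m,\nu)\in\mathcal M\times\mathcal S$, all different from $K^W$, such that every solution other than $K^W$ has the law of exactly one of them.
\end{thm}

The parameters can be read from the behaviour of the flow at small times. For $\iota=(i_1,\dots,i_n)$, put $m(\iota)=\bar\alpha_k\int u_{i_1}\cdots u_{i_n}m_k(du)$ if all the $i_a$ lie in $I_k$, and $m(\iota)=0$ if they do not lie in one class. In case (3), Section 3 provides an exponent $\gamma\in]0,1[$ and an explicit function $h(x,y)$ comparable to $d(\bar x,\bar y)^\gamma$. For a partition $\Pi=\{A,B\}$ of $\{1,\dots,n\}$ into two nonempty sets, put
$$\Phi_\Pi(x)=\min_{a\in A,\,b\in B}h(x_a,x_b),\qquad\theta_\nu(\Pi)=\int q^{|A|-1}(1-q)^{|B|-1}\nu(dq).$$
All partitions below have two blocks. Let $\ell(t)=\sqrt{2t/\pi}$.

\begin{thm}\label{param}
Let $X=(X^1,\dots,X^n)$ be the $n$-point motion of $K^m$ or $K^{m,\nu}$, started at $(0,\dots,0)$. As $t\to0$,
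\begin{equation}\label{pm}
\ell(t)^{-1}E\big[|X^1_t|\,;\,X_t\in D^*_{i_1}\times\dots\times D^*_{i_n}\big]\longrightarrow m(\iota),
\end{equation}
and, in case (3),
\begin{equation}\label{pnu}
\ell(t)^{-1}E[\Phi_\Pi(X_t)]\longrightarrow\theta_\nu(\Pi).
\end{equation}
\end{thm}

\begin{corl}
For the interface SDE with $N\ge3$ rays, the laws of solutions are in bijection with $\mathcal S\cup\{\infty\}$. The measure $\nu=0$ gives the coalescing flow and $\infty$ stands for $K^W$.
\end{corl}

\begin{rems}
(1) When $W^i=\eps_iW$, we have $M\le2$ and $\sigma=|2\alpha^+-1|$, and we recover Theorem 2 of \cite{H}.

(2) In case (3), mass is divided at the origin in two ways. The measure $m_k$ shares one excursion among rays with the same noise. The measure $\nu$ governs the splitting of mass into two parts which follow different excursions. It is the analogue of the characteristic measure of Howitt and Warren \cite{HW,SSS}, from whom we take the moment representation of $\theta_\nu$.

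(3) On a finite metric graph without loops and with independent noises, solutions correspond to families of solutions on the stars of the vertices \cite[Section 2.2]{HR2}. They are therefore classified by one element of $\mathcal S\cup\{\infty\}$ for each vertex of degree at least $3$. We do not treat correlations between the noises at different vertices.
\end{rems}

Section 2 translates $(E)$ into a statement about $n$-point motions. In Section 3 we study two and three particles near the origin and attach parameters to a solution. The flows are constructed in Section 4, and uniqueness is proved in Section 5. Section 6 is an appendix containing three support arguments. The letters $C$ and $c$ denote positive constants, and $|x|=\sum_a|x_a|$ for $x\in G^n$.

\section{Particles and stochastic flows.}

\subsection{Particles.}
Take a filtration in which $W_t=W_{0,t}$ is a Brownian motion. A Walsh Brownian motion $X$ with weights $\alpha_i$ in this filtration satisfies $|X|=|X_0|+B+L$, where $B$ is a Brownian motion and $L$ is the local time at the origin. We call $X$ a \emph{particle} if $dB=\sum_i1_{D_i^*}(X)dW^i$. The Freidlin--Sheu formula \cite{FS}, \cite[Theorem 3]{H} then gives
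\begin{equation}\label{fs}
d\big(|X|1_{D_i}(X)\big)=1_{D_i^*}(X)\,dW^i+\alpha_i\,dL .
\end{equation}
The projection $\bar X$ is a particle on $\bar G$. If $X_0=0$, then $E|X_t|=EL_t=\ell(t)$. Particles considered together are always taken in the same filtration.

\begin{lemma}\label{one}
Particles exist, and the law of $(X,W)$ depends only on $X_0$.
\end{lemma}
\begin{proof}
We adapt the argument of \cite{HR2}. Let $i(t)$ be the ray containing $X_t$. Given a Walsh Brownian motion $X$ and an independent copy $W'$ of $W$, the formula $dW^j=dW'^j+c_{j,i(t)}(dB-dW'^{i(t)})$ makes $X$ a particle.

Conversely, given a particle and an independent real Brownian motion $B'$, put $dW'^j=dW^j+c_{j,i(t)}(dB'-dB)$. Then $W'$ has the law of $W$ and is orthogonal to $B$, and the first formula recovers $W$. Every martingale of $X$ is a stochastic integral with respect to $B$ \cite{BPY}, so $X$ and $W'$ are independent.
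\end{proof}

For two particles $X,Y$, put $T=\inf\{t:X_t=Y_t=0\}$. Projections which are distinct at time $0$ stay distinct until $T$. Projections which are equal stay equal until $T$.

\begin{lemma}\label{two}
If $M\le2$, two particles started at $0$ have the same projection at all times.
\end{lemma}
\begin{proof}
Work on $\bar G$. For $M=1$ this is Skorokhod's lemma. For $M=2$ we use Le Gall's local time method, as in \cite{HR2}. Let $s$ be linear on each ray, with $s(0)=0$ and slopes $1/\bar\alpha_1$ and $-1/\bar\alpha_2$. Then $Z=s(X)-s(Y)$ is a martingale. Its bracket grows only when $X$ and $Y$ are on different rays, and then $|Z|\ge c\rho$, where $\rho=(|X|^2+|Y|^2)^{1/2}$.

Apply It\^o's formula to $(\rho^2+\eps)^{1/2}$. There is no local time term, and the drift is nonnegative. On different rays, the drift tends as $\eps\to0$ to
$$(\rho^2-2c_{12}|X||Y|)/2\rho^3\ge c/\rho,$$
because $c_{12}<1$. By Fatou's lemma, $\int_0^t1_{\{Z\ne0\}}d\langle Z\rangle/|Z|<\infty$. By the occupation formula, $Z$ has no local time at $0$. Hence $E|Z_t|=0$.
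\end{proof}

\subsection{Admissible families.}
An \emph{admissible family} is a sequence of Feller processes $(X^1,\dots,X^n,W)$ on $G^n\times\R^N$, $n\ge1$, with the following properties. It is invariant under translations of $W$, it is compatible under permutation and deletion of the $X^a$, and for $n=1$ it is the process of Lemma \ref{one}. Each $X^a$ is then a particle in the filtration of the whole process.

We use Theorem 2.1 of \cite{LR1} (see also \cite{R}): every compatible family of Feller semigroups on a locally compact separable metric space is the family of $n$-point motions of a flow of kernels, which is unique in law.

\begin{lemma}\label{adm}
The formula $P^n_tF(x,w)=E\int F(y,w+W_{0,t})K_{0,t}^{\otimes n}(x,dy)$ defines a bijection between laws of solutions and admissible families.
\end{lemma}
\begin{proof}
Let $K$ be a solution. The increments of $W$ are functions of those of $K$ \cite[Lemma 3.1]{HR1}, so the $P^n$ are compatible Feller semigroups. The one-point motion $X$ is a Walsh Brownian motion \cite[Proposition 3]{H}. It\^o's formula for $K_{0,t}f(x)g(W_t)$ shows that the martingale part of $f(X)$ has bracket $\sum_ic_{ij}\int(1_{D_i^*}f')(X)dt$ with $W^j$. Its own bracket is $\int f'(X)^2dt$. It therefore equals $\sum_i\int(1_{D^*_i}f')(X)dW^i$, and $X$ is a particle.

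Conversely, apply the theorem above on the disjoint union $G\sqcup\R^N$, the points of $\R^N$ being translated by $W$. This gives a pair $(K,W)$. Sample $X$ along $K$ on a time grid, and write It\^o's formula for $f(X_t)$ with Riemann sums. The error tends to $0$ in $L^2$ with the mesh. Conditioning on $(K,W)$ gives $(E)$.
\end{proof}

\begin{lemma}\label{wiener}
Particles which are independent given $W$ form an admissible family. The corresponding solution $K^W$ satisfies $K^W_{0,t}(x)=E[K_{0,t}(x)\,|\,W]$ for every solution $K$.
\end{lemma}
\begin{proof}
Let $K^W_{0,t}(x)$ be the law of $X_t$ given $W$, for a particle started at $x$. The Markov property of $(X,W)$ gives the flow property, and Lemma \ref{one} gives the last assertion. It remains to check that $K^W_{0,t}f(x)$ is continuous in $x$ in $L^2$, for $f\in C_0(G)$.

Let $F(W)$ be the continuous path $s\mapsto K^W_{0,s}f(0)$, and let $\tau_x$ be the time at which the particle started at $x$ hits $0$. This is a stopping time of $W$. Before $\tau_x$ the particle follows $W$. After $\tau_x$, the process $K^W_{0,\cdot}f(x)$ is given by $F(W_{\tau_x,\tau_x+\cdot})$. As $y\to x$, we have $\tau_y\to\tau_x$ in probability, so the shifted paths converge in probability. They all have the same law. By Lusin's theorem, their images under $F$ converge in probability too.
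\end{proof}

\begin{lemma}\label{local}
(a) The law of $n$ particles and $W$, stopped when two particles are first at $0$ together, depends only on the starting points.

(b) In an admissible family, the law of $(X^1,\dots,X^n,W)$ stopped at $\zeta=\inf\{t:|X_t|=0\}$ is determined by $P^{n-1}$.
\end{lemma}
\begin{proof}
(a) Select the particle nearest to $0$ and run until another one hits $0$. Meanwhile the others follow $W$, so Lemma \ref{one} determines the law. Repeat. If these stopping times accumulate, two particles are at $0$ at the limit.

(b) Select the farthest particle and run until it hits $0$. It follows $W$, and the other particles together with $W$ evolve according to $P^{n-1}$. Repeat. If the times accumulate, all particles are at $0$ at the limit.
\end{proof}

\section{Two and three particles near the origin.}

In Sections 3.1 and 3.2, the rays, weights and correlations are those of $\bar G$, so that $c_{ij}<1$ for $i\ne j$. The value of $\sigma$ is unchanged. Functions on $\bar G^n$ are also regarded as functions on $G^n$, and we write $\bar d(x,y)=d(\bar x,\bar y)$.

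\subsection{Homogeneous harmonic functions.}
We use harmonic functions in wedges, following \cite{VW} and, for independent noises, \cite{HR2}. Let $\beta\in]0,1]$ and $v\in]0,\infty[^M$. For $i\ne j$, put $\xi=\xi_{ij}=\arccos(-c_{ij})\in[0,\pi[$ and write $y+xe^{\mathrm i\xi}=\rho e^{\mathrm i\omega}$. Define
$$h_{\beta,v}(x\vec e_i,y\vec e_j)=\rho^\beta\,\frac{v_j\sin\beta(\xi-\omega)+v_i\sin\beta\omega}{\sin\beta\xi},\qquad h_{\beta,v}(x\vec e_j,y\vec e_j)=v_j|x-y|^\beta .$$
When $\xi=0$, formulas are extended by continuity; the first becomes $(x+y)^{\beta-1}(v_ix+v_jy)$. The function $h_{\beta,v}$ is continuous, symmetric, homogeneous of degree $\beta$ and comparable to $\bar d^{\,\beta}$.

The process $W^j+e^{\mathrm i\xi}W^i$ is a conformal martingale. So $h_{\beta,v}(X,Y)$ is a local martingale while the particles are on different open rays. It is constant while they are on the same open ray. Differentiating at $x=0$ and using (\ref{fs}), we find that while $\bar X\ne\bar Y$,
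\begin{equation}\label{ito}
dh_{\beta,v}(X,Y)=d(\text{loc.\ mart.})+\beta|Y|^{\beta-1}(A_\beta v)_{j}\,dL^X+\beta|X|^{\beta-1}(A_\beta v)_{i}\,dL^Y .
\end{equation}
Here $i$ and $j$ are the rays of $X$ and $Y$, and
$$(A_\beta v)_j=\sum_{i\ne j}\alpha_i\,\frac{v_i\sin\xi_{ij}-v_j\sin(1-\beta)\xi_{ij}}{\sin\beta\xi_{ij}}-\alpha_jv_j .$$
The matrix $A_\beta$ is symmetric in $L^2(\alpha)$ and has positive off-diagonal entries. Its largest eigenvalue $\chi(\beta)$ is continuous in $\beta$ and has a positive eigenvector. As $\beta\to0$,
$$\beta(A_\beta v)_j=\sum_{i\ne j}\alpha_i\frac{\sin\xi_{ij}}{\xi_{ij}}(v_i-v_j)-\beta v_j\sum_i\alpha_ic_{ij}+O(\beta^2).$$
The first term is an irreducible Markov generator, reversible for $\alpha$. First order perturbation of its simple eigenvalue $0$ gives
\begin{equation}\label{chi}
\chi(\beta)=-\sigma^2+O(\beta).
\end{equation}
At the other end of the range, the vector $v_i=1/\alpha_i$ satisfies
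\begin{equation}\label{tsi}
(A_1v)_j=M-2\quad\text{for all }j.
\end{equation}

\begin{lemma}\label{hit}
Let two particles start at $x$ and $y$, and let $\tau$ be the first time one of them is at $0$. If $\sigma>0$, then for some $\beta\in]0,1[$,
$$E(T-\tau)^{\beta/2}\le C\bar d(x,y)^\beta,\qquad ET^{\beta/2}\le C(|x|+|y|)^\beta .$$
\end{lemma}
\begin{proof}
By (\ref{chi}), choose $\beta<1$ with $\chi(\beta)<0$, and let $v$ be a positive eigenvector. Let $\tau_0=\tau$. At time $\tau_k<T$, one particle is at $0$ and the other is at some distance $r_k$. Let $\tau_{k+1}$ be the time at which the latter hits $0$. After $T$, put $r_k=0$ and $\tau_k=T$.

The drift in (\ref{ito}) is negative and acts immediately after $\tau_k$. By scaling and Lemma \ref{local}(a), each step multiplies the expectation of $h_{\beta,v}(X,Y)$ by at most some $\kappa<1$. Hence
$$E(\tau_{k+1}-\tau_k)^{\beta/2}=CEr_k^\beta\le C\kappa^k\bar d(x,y)^\beta .$$
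The $\tau_k$ thus have a finite limit, which is $T$. Sum over $k$, and use $E\tau^{\beta/2}\le C|x|^\beta$ for the second bound.
\end{proof}

\subsection{The case $\sigma>0$, $M\ge3$.}
By (\ref{chi}) and (\ref{tsi}), $\chi$ has a smallest zero $\gamma\in]0,1[$. We set
$$h=h_{\gamma,v},\qquad\text{where }A_\gamma v=0,\ v>0,\ \textstyle\sum\alpha_iv_i=1 .$$
For independent noises and equal weights, $\gamma=\frac4\pi\arctan\frac1{N-1}$. Since the derivatives of $h$ are $O(\bar d^{\,\gamma-1})$, we have
\begin{equation}\label{hold}
|h(x,y)-h(x',y)|\le Ch(x,x').
\end{equation}

For two particles, put $V_t=\int_0^t1_{\{\bar X\ne\bar Y\}}d(L^X+L^Y)$. Let $J=h_{1,v}$ with $v_i=1/\alpha_i$. Apply (\ref{ito}) and Tanaka's formula to $(h-\eps)^+$ and $(J-\eps)^+$, and let $\eps\to0$. We find that $h(X,Y)$ and $J(X,Y)-(M-2)V$ are submartingales. The second fact is taken from the proof of Tsirelson's theorem \cite{T,BEKSY}. Consequently:
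\begin{itemize}
\item $h(X,Y)-\Lambda$ is a martingale, for a continuous increasing process $\Lambda$ which grows only on $\{X=Y=0\}$;
\item for bounded stopping times $S$,
\begin{equation}\label{V}
EV_S\le CE\,\bar d(X_S,Y_S).
\end{equation}
\end{itemize}
By passage to the limit, (\ref{V}) also holds for finite $S$ if $\bar d(X,Y)$ is bounded on $[0,S]$.

For particles started at $0$, the event that one of them is farther than $t^{1/4}$ at time $t$ contributes $O(t)$ to every expectation of polynomial growth. We shall use this repeatedly. Since $\bar d\le Ch\,(|x|+|y|)^{1-\gamma}$, it gives, for $X_0=Y_0=0$ and $t\le1$,
\begin{equation}\label{V0}
EV_t\le C\big(t^{(1-\gamma)/4}Eh(X_t,Y_t)+t\big).
\end{equation}

For $x\in G^n$, define
$$H(x)=\sum_{a<b}h(x_a,x_b),\qquad\Psi(x)=\sum_{a<b<e}\min\big(h(x_a,x_b),h(x_a,x_e),h(x_b,x_e)\big).$$
For $z=(y,y')$ and $\Pi=\{A,B\}$, with the blocks listed in a fixed order, let $z^\Pi\in G^n$ equal $y$ on $A$ and $y'$ on $B$. Then $\Phi_{\Pi'}(z^\Pi)=1_{\{\Pi'=\Pi\}}h(z)$. Every $x\in G^n$ admits a pair $z$ of its coordinates and a partition $\Pi$ with
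\begin{equation}\label{bin}
\sum_ah\big(x_a,(z^\Pi)_a\big)\le C\Psi(x).
\end{equation}
To see this, take for $z$ a pair maximizing $h$, and attach each other coordinate to the nearer of the two in the sense of $h$.

Let $T_\eta=\inf\{t:h(X_t,Y_t)=\eta\}$. Starting from $z$ with $0<h(z)<\eta$, we have $\PP(T_\eta<T)=h(z)/\eta$. At time $T_\eta$ the projections are not on the same open ray, so both particles are within $C\eta^{1/\gamma}$ of $0$. Let $\mu_{z,\eta}$ be the law of $(\bar X_{T_\eta},\bar Y_{T_\eta})$ given $T_\eta<T$. The following lemma is proved in the appendix.

\begin{lemma}\label{supp}
(a) If $|X_0|\le1/\eps$ and $\bar d(X_0,Y_0)\ge\eps$, then $EV_1\ge c(\eps)>0$.

(b) For each $\eta>0$, $\mu_{z,\eta}$ converges in total variation as $h(z)\to0$.

(c) There are $A>1$ and $\kappa<1$ with the following property. For three particles started at $x$ with distinct projections, the probability that $H$ reaches $A^jH(x)$ before two projections meet is at most $(\kappa/A)^j$.
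\end{lemma}

\subsection{Sticky solutions and their parameters.}
Suppose $\sigma>0$. We call a solution \emph{sticky} if $M\le2$, or if $M\ge3$ and its two-point motion satisfies
$$\liminf_{t\to0}t^{-1/2}E_0h(X^1_t,X^2_t)<\infty .$$
For $n$ particles, $L^a$ is the local time of $X^a$, and $\Lambda^{ab},V^{ab}$ are the processes attached to $(X^a,X^b)$.

\begin{prop}\label{sticky}
Let $\sigma>0$ and $M\ge3$.

(a) $K^W$ is not sticky.

(b) For a sticky solution, there is $\theta<\infty$ such that $d\Lambda^{ab}\le\theta\,dL^a$.

(c) For a sticky solution, as $t\to0$,
$$E_0H(X_t)=O(\sqrt t),\qquad E_0\big[|X_t|\,;H(X_t)>0\big]=o(\sqrt t),\qquad E_0\Psi(X_t)=o(\sqrt t).$$
\end{prop}
\begin{proof}
(a) By scaling, $E_0h(X^1_t,X^2_t)=c_0t^{\gamma/2}$ for $K^W$. If $c_0=0$, then $\bar X^1$ is adapted to $W$. This contradicts Tsirelson's theorem \cite{T,BEKSY}: a Brownian filtration carries no Walsh Brownian motion with three or more rays. So $c_0>0$, and $\gamma<1$ gives the claim.

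(b) Let $Z=(X^1,X^2)$ and $\tilde L=\int1_{\{X^2=0\}}dL^1$. By (\ref{V0}), $E_0\tilde L_t\ge\ell(t)-E_0V_t>0$ for some $t$. Both $\Lambda$ and $\tilde L$ are constant until $Z$ hits $(0,0)$. By the Markov property, the conditional expectations of $\int_s^\infty e^{-t}d\Lambda_t$ and $\int_s^\infty e^{-t}d\tilde L_t$ at time $s$ are both constant multiples of $e^{-s}E_{Z_s}[e^{-T}]$. The second constant is positive. Hence, for some $\theta$, the process $\int_0^se^{-t}d(\Lambda-\theta\tilde L)_t$ is a continuous martingale of finite variation. Thus $\Lambda=\theta\tilde L$. By compatibility, the same holds for each pair in an $n$-point motion.

(c) The first bound follows from (b). With (\ref{V0}), it gives $E_0V^{ab}_t=o(\sqrt t)$. For the other two bounds it suffices to take $n=3$. On $\{H>0\}$ we have $dL^a\le\sum_bdV^{ab}$. Therefore
$$r(t):=\sum_aE_0\int_0^t1_{\{H(X)>0\}}dL^a=o(\sqrt t).$$

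Fix $\eps>0$. Let $\tau_0=0$, let $\sigma_k$ be the first time after $\tau_{k-1}$ at which $H=\eps$, and let $\tau_k$ be the next time at which $|X|=0$. Then $H>0$ on $[\sigma_k,\tau_k[$. By Doob's upcrossing inequality,
$$\eps\sum_k\PP(\sigma_k\le t)\le E_0H(X_t).$$
At time $\sigma_k$ the projections are not all on one open ray, so $|X_{\sigma_k}|\le C\eps^{1/\gamma}$. Since $|X|-\sum_aL^a$ is a martingale,
$$E_0[|X_t|\,;H(X_t)\ge\eps]\le\sum_kE_0[|X_{t\wedge\tau_k}|\,;\sigma_k\le t]\le C\eps^{1/\gamma-1}E_0H(X_t)+r(t).$$
Letting $\eps\to0$ gives the second bound.

For the third, fix $j$. Let $S_k$ be the first time from $\sigma_k$ on at which $H=A^j\eps$ or two projections are equal. By Lemma \ref{supp}(c), the conditional expectation of $\Psi(X_{S_k})$ at time $\sigma_k$ is at most $\kappa^j\eps$. Outside the intervals $[S_k,\tau_k[$ we have $\Psi\le A^j\eps$. Moreover, $\Psi(X)-\sum_{a<b}\Lambda^{ab}$ is a minimum of supermartingales, hence a supermartingale. Using (b), we obtain
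$$E_0\Psi(X_t)\le A^j\eps+\kappa^jE_0H(X_t)+C\theta\,r(t).$$
Let $\eps\to0$, and then $j\to\infty$.
\end{proof}

\begin{prop}\label{extract}
Let $K$ be sticky. Every sequence $t\to0$ has a subsequence along which (\ref{pm}) holds for some $m\in\mathcal M$ and, if $M\ge3$, (\ref{pnu}) holds for some $\nu\in\mathcal S$, for all $n$, $\iota$ and $\Pi$.
\end{prop}
We call any such $m$, or $(m,\nu)$ when $M\ge3$, a \emph{parameter} of $K$.
\begin{proof}
The ratios are bounded, so we can extract a subsequence along which all of them converge. The limits in (\ref{pm}) are consistent probability laws on $\{1,\dots,N\}^n$, with first marginal $\alpha$. By Lemma \ref{two} or Proposition \ref{sticky}(c), we may restrict the expectation to the event that all projections agree. These laws are therefore exchangeable, and carried by the union of the $I_k^n$. De Finetti's theorem gives $m$.

The limit in (\ref{pnu}) is a symmetric function $\theta(|A|,|B|)\ge0$. The function
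$$\Phi_{\{A,B\}}-\Phi_{\{A\cup\{n+1\},B\}}-\Phi_{\{A,B\cup\{n+1\}\}}$$
vanishes at every point $z^\Pi$ of $G^{n+1}$. By (\ref{hold}) and (\ref{bin}), it is $O(\Psi)$. Proposition \ref{sticky}(c) now gives
\begin{equation}\label{cons}
\theta(k,l)=\theta(k+1,l)+\theta(k,l+1),\qquad k,l\ge1.
\end{equation}
Hausdorff's moment theorem yields $\nu$.
\end{proof}

\section{Construction of the solutions of $(E)$.}
Throughout this section, $\sigma>0$.

\subsection{Flows on $\bar G$.}
Suppose $M\ge3$ and work on $\bar G$. Theorem 4.1 of \cite{LR1} modifies a compatible Feller family by making particles coalesce when they meet. The new family is Feller provided that
$$\PP_{(x,y)}\big(t<T,\ d(X_t,Y_t)>\eps\big)\to0\quad\text{as }y\to x .$$
This holds for the Wiener family, because $h(X,Y)$ is a martingale up to $T$. Working on $\bar G\sqcup\R^N$ as in Lemma \ref{adm}, we obtain a flow of mappings $\varphi$ solving $(E)$, with
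\begin{equation}\label{contr}
Eh(\varphi_{0,t}(x),\varphi_{0,t}(y))=h(x,y).
\end{equation}
Let $\varphi'$ be a copy of $\varphi$, independent of it given $W$. We shall obtain $\nu$ by occasionally moving part of the particles with $\varphi'$.

\begin{prop}\label{build}
For each $\nu\in\mathcal S$, there is a sticky solution $\bar K^\nu$ on $\bar G$ which satisfies (\ref{pnu}).
\end{prop}
\begin{proof}
\emph{Step 1: approximation.} Put
$$g_\delta(x)=Eh(\varphi_{0,\delta}(x),\varphi'_{0,\delta}(x)),\qquad g=g_1,$$
so that $g_\delta(x)=\delta^{\gamma/2}g(x/\sqrt\delta)$. The pair in this definition is the two-point motion of $K^W$. Thus $g$ is continuous, and $g(0)>0$ by Proposition \ref{sticky}(a). It has Gaussian decay, since the pair stays together until it hits $0$. For such a function $F$, write $I(F)=2\sum_i\bar\alpha_i\int_0^\infty F(r\vec e_i)dr$. For a particle started at $0$, the explicit density of $X_s$ gives
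\begin{equation}\label{riem}
\lim_{\delta\to0}\sqrt\delta\sum_{0\le k<t/\delta}EF(X_{k\delta}/\sqrt\delta)=I(F)\,\ell(t).
\end{equation}
Set $p_\delta=\delta^{(1-\gamma)/2}/I(g)$. Below, $\delta$ is a negative power of $2$ and $t$ is dyadic.

For fixed $n$ and small $\delta$, define $n$ particles $X^\delta$ as follows. Independently for each interval $[k\delta,(k+1)\delta]$, select a partition $\Pi$ with probability $p_\delta\theta_\nu(\Pi)$, and select nothing with the remaining probability. If nothing is selected, all particles follow $\varphi$ on this interval. If $\Pi$ is selected, one block follows $\varphi$ and the other follows $\varphi'$. Let $Q_\delta$ and $Q^\Pi_\delta$ be the corresponding transition operators of $(X^\delta,W)$. One step of the chain is
$$P_\delta=Q_\delta+p_\delta\sum_\Pi\theta_\nu(\Pi)(Q^\Pi_\delta-Q_\delta).$$
These chains are compatible as $n$ varies, because $\theta_\nu$ satisfies (\ref{cons}).

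\emph{Step 2: a limit.} Run the chain from $x$ and from $y$ with the same partitions and the same flows. By (\ref{contr}), the expectation of $h$ between the two copies of particle $a$ remains $h(x_a,y_a)$. Hence, for $F\in C_0(\bar G^n\times\R^N)$, the functions $P_\delta^{t/\delta}F$ are equicontinuous in space. Each coordinate is a particle, which gives uniform continuity in $t$ and uniform decay at infinity. By Ascoli's theorem and diagonal extraction, they converge uniformly along a sequence $\delta\to0$. The limits form an admissible family. Let $\bar K^\nu$ be the corresponding solution.

\emph{Step 3: its parameter.} Start from $0$ and fix $\Pi$. Write $\Delta_{\Pi'}=(Q^{\Pi'}_\delta-Q_\delta)\Phi_\Pi$. By (\ref{contr}), $Q_\delta\Phi_\Pi\le\Phi_\Pi$, with equality if $n=2$. Therefore
\begin{equation}\label{tel}
E\Phi_\Pi(X^\delta_t)\le p_\delta\sum_{k<t/\delta}\sum_{\Pi'}\theta_\nu(\Pi')E\Delta_{\Pi'}(X^\delta_{k\delta}),
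\end{equation}
again with equality if $n=2$. On the diagonal, $\Delta_{\Pi'}(y,\dots,y)=1_{\{\Pi'=\Pi\}}g_\delta(y)$. By (\ref{hold}) and (\ref{contr}),
$$|\Delta_{\Pi'}(x)|\le C\sum_ag_\delta(x_a),\qquad|\Delta_{\Pi'}(x)-\Delta_{\Pi'}(x_1,\dots,x_1)|\le CH(x).$$
The first bound, with (\ref{tel}) for $n=2$ and (\ref{riem}), gives $\limsup_\delta EH(X^\delta_t)\le C\sqrt t$. So $\bar K^\nu$ is sticky. By (\ref{V0}), we also have $\limsup_\delta EV^{ab}_t=o(\sqrt t)$.

Now replace $X^\delta_{k\delta}$ in (\ref{tel}) by the diagonal point built on its first coordinate. By (\ref{riem}), the right side then tends to $\theta_\nu(\Pi)\ell(t)$. The error in the replacement is at most
\begin{equation}\label{err}
Cp_\delta\sum_a\sum_{k<t/\delta}E\min\big(H(X^\delta_{k\delta}),\,g_\delta(X^{\delta,a}_{k\delta})\big).
\end{equation}
Fix $\eps>0$, and consider the term with indices $a,k$ at the point $x=X^\delta_{k\delta}$. There are two cases.
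\begin{itemize}
\item Suppose $|x_a|\le\sqrt\delta/\eps$ and $d(x_a,x_b)\ge\eps\sqrt\delta$ for some $b$. The minimum is at most $C\delta^{\gamma/2}$. By Lemma \ref{supp}(a) and scaling, this is at most $C_\eps\delta^{(\gamma-1)/2}$ times the conditional expected increase of $\sum_bV^{ab}$ over the next interval.
\item Otherwise, either $H(x)$ or $g_\delta(x_a)$ is at most $C\eps^\gamma\delta^{\gamma/2}$. The minimum is then at most $\delta^{\gamma/2}(g\wedge C\eps^\gamma)(x_a/\sqrt\delta)$.
\end{itemize}
The upper limit of (\ref{err}) as $\delta\to0$ is therefore at most
$$C_\eps\,o(\sqrt t)+C\,I(g\wedge C\eps^\gamma)\,\ell(t).$$
Since $I(g\wedge C\eps^\gamma)\to0$ as $\eps\to0$, this upper limit is $o(\sqrt t)$. All the bounds are uniform over dyadic $t$, and they extend to every small $t$ by continuity.

It follows that any parameter $\nu'$ of $\bar K^\nu$ satisfies $\theta_{\nu'}(\Pi)\le\theta_\nu(\Pi)$ for all $\Pi$. The case $n=2$ shows that $\nu'$ and $\nu$ have the same mass. The sum of $\theta_\nu(\Pi)$ over the partitions separating two given indices equals this mass, and likewise for $\nu'$. Hence all the inequalities are equalities, and $\nu'=\nu$. By Proposition \ref{extract}, (\ref{pnu}) holds.
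\end{proof}

\subsection{Flows on $G$.}
Let $\bar K$ be $\bar K^\nu$ if $M\ge3$, and the Wiener solution on $\bar G$ if $M\le2$. Let $m\in\mathcal M$. We lift the $n$-point motion $\bar X$ of $\bar K$ to $G$ by marking excursions, as in \cite{LR2,H}.

Until it first hits $0$, each particle stays on its initial ray. Consider the pairs $(s,k)$ such that some $\bar X^a$ begins an excursion on the $k$th ray of $\bar G$ at time $s$. To each such pair, attach an independent vector $u$ with law $m_k$. Given these vectors, each particle beginning such an excursion independently performs it on the ray $i\in I_k$ with probability $u_i$.

Together with $W$, this defines a compatible family of strong Markov processes. Each $X^a$ is a particle, since $m_k$ has mean $(\alpha_i/\bar\alpha_k)_{i\in I_k}$.

We check the Feller property. Let $x'$ be obtained from $x$ by replacing $x_a$ with a nearby point $y$. Run the $(n+1)$-point motion from $(x,y)$, and let $\tau$ and $T$ refer to the pair $(X^a,X^{n+1})$. The strong Markov property at $T$ shows that
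$$|P^n_tF(x,w)-P^n_tF(x',w)|\le\omega_F(d(x_a,y))+2\|F\|_\infty\PP(\tau\le t<T),$$
where $\omega_F$ is the modulus of continuity of $F$. For $t>0$, the right side tends to $0$ as $y\to x_a$, by Lemma \ref{hit}. The convergence is uniform in the other coordinates.

The family is thus admissible. It defines a sticky solution, which we denote by $K^m$ or $K^{m,\nu}$. Starting from $0$, when all projections agree and are nonzero at time $t$, they are in the same excursion. Lemma \ref{two} or Proposition \ref{sticky}(c) therefore gives (\ref{pm}). The limit (\ref{pnu}) depends only on the projections. This proves Theorem \ref{param}. In particular, different parameters give different laws.

\section{Uniqueness of the solutions of $(E)$.}

We argue by induction on the number of particles. By Lemma \ref{local}(b), only the behaviour at the single point $(0,\dots,0)$ has to be identified. As in It\^o's theory of recurrent extensions, we do this through a boundary condition for the resolvent. In Sections 5.1 to 5.3, $\sigma>0$.

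\subsection{The resolvent near the origin.}
Fix a solution $K$, $n\ge2$, $f\in C_b(G^n)$, $\lambda>0$ and $p\in\R^N$. Put
$$\mathcal E_t=e^{-\lambda t+\mathrm i\,p\cdot W_t},\qquad U(x)=E_x\int_0^\infty\mathcal E_tf(X_t)\,dt,\qquad w=U-U(0).$$
As $f,\lambda,p$ vary, the functions $U$ determine $P^n$. Constants may depend on all these data.

For a finite stopping time $S$, we have
\begin{align}
|w(x)-E_xw(X_S)|&\le CE_x\big[1-e^{-\lambda S}+|w(X_S)|^2\big],\label{dyn}\\
E_x[1-e^{-\lambda S}]+E_x|X_S|&\le C\Big(|x|+\sum_aE_xL^a_S\Big).\label{lt}
\end{align}
To prove (\ref{dyn}), write
$$w(x)=E\int_0^S\mathcal E_tf(X_t)dt+E[\mathcal E_Sw(X_S)]+U(0)(E\mathcal E_S-1).$$
Then use $|1-E\mathcal E_S|\le CE[1-e^{-\lambda S}]$ and $|1-\mathcal E_S|^2\le2\,\mathrm{Re}(1-\mathcal E_S)$. For (\ref{lt}), use the martingales $|X|-\sum_aL^a$ and
$$e^{-\lambda t-\sqrt{2\lambda}|X^1_t|}+\sqrt{2\lambda}\int_0^te^{-\lambda s}dL^1_s .$$

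\begin{lemma}\label{diag}
If the indices of $\iota=(i_1,\dots,i_n)$ lie in one class, then $w(r\vec e_{i_1},\dots,r\vec e_{i_n})$ is $O(r)$, and equals $k_\iota r+o(r)$ as $r\to0$, for some constant $k_\iota$.
\end{lemma}
\begin{proof}
All particles follow $W^{i_1}$ until they hit $0$ together. Conditioning on $W^{i_1}$ replaces $\mathcal E_t$ by $\exp(-\lambda't+\mathrm i\,p'W^{i_1}_t)$, for some $\lambda'>0$ and $p'\in\R$. So $e^{\mathrm ip'r}U(r\vec e_{i_1},\dots,r\vec e_{i_n})$ is the sum of $U(0)e^{-\sqrt{2\lambda'}r}$ and of the $\lambda'$-potential of a bounded continuous function, for Brownian motion killed at $0$. This sum is $C^1$ on $[0,\infty[$ with bounded derivative.
\end{proof}

\begin{lemma}\label{reg}
If $M\ge3$, then
$$|w(x)-w(y)|\le C\Big(\sum_ah(x_a,y_a)+|x|+|y|\Big),\qquad|w(x)|\le C(H(x)+|x|).$$
\end{lemma}
\begin{proof}
We may change one coordinate at a time. Run the $(n+1)$-point motion from $(x,y_a)$, and consider the pair started at $z=(x_a,y_a)$. The strong Markov property at its time $T$ bounds $|w(x)-w(y)|$ by $CE[1-e^{-\lambda T}]$.

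This is $O(|z|)$ if $h(z)=0$. If $0<h(z)<1$, take $S=T\wedge T_1$. Then $\PP(T_1<T)=h(z)$, and (\ref{V}) gives $EV_S\le Ch(z)$. Now (\ref{lt}) for the pair gives $E[1-e^{-\lambda T}]\le C(h(z)+|z|)$. The case $h(z)\ge1$ is trivial.

For the second bound, compare $x$ with $(x_1,\dots,x_1)$ and use Lemma \ref{diag}.
\end{proof}

\begin{prop}\label{expand}
Let $M\ge3$, and suppose that $K$ is sticky or that $n=2$. There are constants $c_\Pi$ such that, as $|x|\to0$,
$$w(x)=\sum_\Pi c_\Pi\Phi_\Pi(x)+o(H(x))+O(\Psi(x)+|x|).$$
\end{prop}
\begin{proof}
By (\ref{hold}), (\ref{bin}) and Lemma \ref{reg}, it suffices to prove, for each $\Pi=\{A,B\}$, that
\begin{equation}\label{goal}
w(z^\Pi)=c_\Pi h(z)+o(h(z))+O(|z|).
\end{equation}
The case $h(z)=0$ is contained in Lemma \ref{reg}. So let $0<h(z)<\eta$, with $\eta$ small. The constants below do not depend on $\eta$.

Start the $n$-point motion at $z^\Pi$. Choose one particle $Y$ in $A$ and one particle $Y'$ in $B$. Let $T$ and $T_\eta$ refer to $Z=(Y,Y')$. Put
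$$\Gamma=\sum_{a\in A}h(X^a,Y)+\sum_{b\in B}h(X^b,Y'),\qquad S=T\wedge T_\eta\wedge\inf\{t:\Gamma_t=\eta\},$$
and $\mathcal L=\sum_aEL^a_S$.

We first show that the two blocks hardly split before $S$. Before $T$, the particles $Y$ and $Y'$ are not both at $0$. So $dL^a$ is at most the sum of the measures $dV$ for the pairs $(X^a,Y)$ and $(X^a,Y')$. Up to time $S$, all projected distances are at most $C\eta^{1/\gamma-1}(h(Z)+\Gamma)$. By (\ref{V}),
$$\mathcal L\le C\eta^{1/\gamma-1}\big(h(z)+E\Gamma_S\big)<\infty .$$
Also $E\Gamma_S\le\theta\mathcal L$ by Proposition \ref{sticky}(b), while $\Gamma=0$ if $n=2$. Since $\gamma<1$, for small $\eta$ we get
$$\mathcal L+E\Gamma_S\le C\eta^{1/\gamma-1}h(z).$$

Write $e=(\eta^{1/\gamma-1}+\eta)h(z)+|z|$. By (\ref{lt}), both $E|X_S|$ and $E[1-e^{-\lambda S}]$ are $O(e)$. Since $w$ is bounded, Lemma \ref{reg} gives $|w(X_S)|^2\le C(H(X_S)^2+|X_S|)$. Moreover,
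$$EH(X_S)^2\le C\eta E[h(Z_S)+\Gamma_S]=O(e).$$
Thus (\ref{dyn}) and Lemma \ref{reg} give
$$w(z^\Pi)=Ew(X_S)+O(e)=Ew(Z_S^\Pi)+O(e).$$

We may replace $S$ by $T\wedge T_\eta$ in the last expectation. Indeed, these times differ only if $\Gamma_S=\eta$, which has probability at most $E\Gamma_S/\eta$. On this event, the values of $w(Z^\Pi)$ at both times are $O(\eta+|X_S|)$.

Finally, fix a section $z'\mapsto\hat z'$ of the projection $G^2\to\bar G^2$. Replacing $Z_{T_\eta}$ by the image of its projection under this section changes $w$ by $O(\eta^{1/\gamma})$, on an event of probability $h(z)/\eta$. We conclude that
$$w(z^\Pi)=h(z)\int\frac{w(\hat z'^{\,\Pi})}{\eta}\,\mu_{z,\eta}(dz')+O(e).$$
The integrand is bounded. By Lemma \ref{supp}(b), the integral has a limit $c_\Pi(\eta)$ as $h(z)\to0$.

Take $z=(0,r\vec e_1)$ with $r\to0$, so that $|z|=o(h(z))$. Every limit point of $w(z^\Pi)/h(z)$ is then within $C(\eta^{1/\gamma-1}+\eta)$ of $c_\Pi(\eta)$. Hence $c_\Pi(\eta)$ converges to some $c_\Pi$ as $\eta\to0$, and (\ref{goal}) follows.
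\end{proof}

We record two more facts. First, apply (\ref{dyn}) with $x=0$ and $S=t$. If $M\le2$, use Lemmas \ref{two} and \ref{diag}. If $M\ge3$, use $|w|^2\le C(H|x|^\gamma+|x|^2)$. This gives
\begin{equation}\label{zero}
E_0w(X_t)=O(t)+o\big(E_0H(X_t)\big),
\end{equation}
the last term being absent when $M\le2$.

Second, let $K'$ be another solution with the same semigroup $P^{n-1}$, and mark its objects with a prime. By Lemma \ref{local}(b), $U-U'=(U(0)-U'(0))\psi$, where $\psi(x)=E_x\mathcal E_\zeta$ and $\mathcal E_\infty=0$. Thus
\begin{equation}\label{diff}
w'-w=(U(0)-U'(0))(1-\psi),\qquad\mathrm{Re}(1-\psi(x))\ge E_x[1-e^{-\lambda\zeta}].
\end{equation}

\subsection{Sticky solutions.}
\begin{prop}\label{uniq}
Two sticky solutions $K$ and $K'$ with a common parameter have the same law.
\end{prop}
\begin{proof}
They have the same $P^1$ by Lemma \ref{one}. Suppose they have the same $P^{n-1}$. We compute the expectation of $w(X_t)$ by using Lemma \ref{diag} on the event that all projections agree. On its complement, which is negligible if $M\le2$, we use Propositions \ref{expand} and \ref{sticky}(c). Along a sequence of times defining the parameter of $K$, this gives
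$$\frac{E_0w(X_t)}{\ell(t)}\longrightarrow\sum_\iota k_\iota m(\iota)+\sum_\Pi c_\Pi\theta_\nu(\Pi),$$
the last sum being absent if $M\le2$. By (\ref{zero}), this limit is $0$.

The computation uses only the pointwise expansions of $w$ and the parameter of the solution. So it applies to the same function $w$ under the law of $K'$, and $E'_0w(X_t)=o(\sqrt t)$ along a sequence defining the parameter of $K'$. By (\ref{zero}) for $K'$, we also have $E'_0w'(X_t)=o(\sqrt t)$.

On the other hand, $\zeta$ is at least the time at which $X^1$ hits $0$. Therefore
$$\mathrm{Re}\,E'_0[1-\psi(X_t)]\ge E\big[1-e^{-\sqrt{2\lambda}|X^1_t|}\big]\ge c\sqrt t$$
for small $t$. By (\ref{diff}), $U(0)=U'(0)$, and hence $U=U'$. The semigroups $P^n$ thus coincide for all $n$, and Lemma \ref{adm} concludes.
\end{proof}

\subsection{The Wiener solution.}
\begin{prop}\label{nonst}
If $M\ge3$, every solution which is not sticky is equal to $K^W$.
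\end{prop}
\begin{proof}
Take $n=2$, let $K$ be such a solution and let $K'=K^W$. By Proposition \ref{expand},
$$w(z)=c_\Pi h(z)+o(h(z))+O(|z|).$$
Since $E_0h(X_t)/\sqrt t\to\infty$, (\ref{zero}) forces $c_\Pi=0$. The same holds for $w'$, by Proposition \ref{sticky}(a). So $w'(z)-w(z)=o(h(z))$ for $z=(0,r\vec e_1)$ and $r\to0$.

At time $T_1$, one of the particles is at distance at least $c$ from $0$. Therefore
$$E_z[1-e^{-\lambda\zeta}]\ge c\,\PP_z(T_1<T)=c\,h(z).$$
By (\ref{diff}), $U=U'$. Thus $K$ and $K^W$ have the same two-point motion, and $K_{0,t}f(x)$ and $K^W_{0,t}f(x)$ have the same second moment for every $f\in C_0(G)$. The latter is a conditional expectation of the former, by Lemma \ref{wiener}. Hence they are equal a.s.
\end{proof}

By Propositions \ref{extract} and \ref{uniq}, every sticky solution has the law of a flow constructed in Section 4. With Theorem \ref{param} and Propositions \ref{sticky}(a) and \ref{nonst}, this proves parts (2) and (3) of Theorem \ref{main}. Corollary 1 is the case $M=N$, in which $\mathcal M$ is a single point.

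\subsection{The case $\sigma=0$.}
Work first on $\bar G$. As $(c_{ij})$ is positive semidefinite, $\sigma=0$ implies $\sum_i\alpha_ic_{ij}=0$ for all $j$. Define
$$F(x\vec e_i,y\vec e_j)=\tfrac12\log(x^2+y^2-2c_{ij}xy)$$
for all $i,j$. This is $\log\rho$ in the notation of Section 3.1 when $i\ne j$, and $\log|x-y|$ when $i=j$. In It\^o's formula for $F(X,Y)$, the coefficient of $dL^X$ is $-\sum_i\alpha_ic_{ij}/|Y|=0$, and that of $dL^Y$ vanishes likewise.

So, for distinct starting points, $F(X,Y)$ is a continuous local martingale on $[0,T[$. If $T$ were finite, it would tend to $-\infty$ at $T$, which is impossible. Hence $T=\infty$.

By Lemma \ref{local}(a), all solutions on $G$ have the same $n$-point motion from starting points with distinct projections. Such starting points are dense in $G^n$. By the Feller property, all solutions have the same $n$-point motions. As in Proposition \ref{nonst}, they are all equal to $K^W$. This completes the proof of Theorem \ref{main}.\qed

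\section{Appendix: support arguments.}
We prove Lemma \ref{supp}, working on $\bar G$ with $\sigma>0$ and $M\ge3$. For each ray $j$, there is a ray $i$ with $|c_{ij}|<1$, since at most one noise equals $-W^j$. We use three elementary moves.

\medskip\noindent
(S1) Away from $0$, particles follow $W$. Take a path from the origin, with bounded speed and values in the range of the matrix $(c_{ij})$. By the Cameron--Martin formula, $W$ stays within $\eps$ of this path during a bounded time with a probability bounded below, uniformly over such paths. If $|c_{ij}|<1$, the components $i$ and $j$ of the path can be chosen freely.

\medskip\noindent
(S2) Suppose one particle is at $0$ and the others are at distance at least $\eps$ from $0$. Let $\eps'$ be small compared with $\eps^2$. With probability at least $\alpha_i/2$, the first particle reaches distance $\eps'$ on a prescribed ray $D_i$ before the others have moved by $\sqrt{\eps'}$.

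\medskip\noindent
(S3) Suppose $X\in D_i$ and $Y\in D_j$, with $i\ne j$, $|X|\le1/\eps$ and $|Y|\ge\eps$. With probability at least $c(\eps)$, $X$ reaches $0$ before time $\frac12$, while $|Y|$ stays above $\eps/2$ and $W$ moves by at most $C(\eps)$. This follows from (S1): we lower $W^i$, and $W^j$ either can be held constant or, if $c_{ij}=-1$, increases.

\medskip\noindent
\emph{Proof of (a).} We may assume $|X_0|\le|Y_0|$, so that $|Y_0|\ge\eps/2$. With probability at least $c(\eps)$, $X$ reaches $0$ before time $\frac12$ with $|Y|\ge\eps/4$. This is clear if the particles are on the same ray, and follows from (S3) otherwise. During a further short time $s=s(\eps)$, $Y$ avoids $0$ with probability close to $1$. By the Cauchy--Schwarz inequality, the expected increase of $V$ during this time is at least $\ell(s)/2$.

\medskip\noindent
\emph{Proof of (b).} Start from any $z$ with $h(z)=1$. If the particles are on the same ray, wait until one reaches $0$; this does not change $h$. Otherwise, apply (S3). In both cases, with probability at least $c$, we reach a state with one particle at $0$ and the other at a distance of order $1$.

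From such a state, (S2) and (S3) allow us to send the first particle onto any ray not occupied by the second, and then to bring the second to $0$. Fix $i,j$ with $|c_{ij}|<1$. Since $M\ge3$, at most three such exchanges lead to $X=0$ and $Y\in D_j^*$. One more use of (S2) puts $(X,Y)$ in a fixed compact subset of $D_i^*\times D_j^*$.

There the pair is a nondegenerate planar Brownian motion. Its law one unit of time later, on the event that it stays in a larger compact subset, dominates a multiple of Lebesgue measure on a fixed disc. Throughout these moves, $h$ stays in $]0,A[$ for a constant $A$.

Continuing until $T_A$ and using Lemma \ref{local}(a), we obtain a probability measure $\mu$ and $c>0$ such that $\mu_{z,A}\ge c\mu$ whenever $h(z)=1$.

Given $T_\eta<T$, the positions at the successive levels $\eta A^{-k},\dots,\eta A^{-1},\eta$ form a Markov chain whose kernels are the measures $\mu_{\cdot,\cdot}$. By scaling, each step contracts total variation by a factor $1-c$. So the total variation distance between $\mu_{z,\eta}$ and $\mu_{z',\eta}$ is at most $(1-c)^k$ when $h(z),h(z')<\eta A^{-k}$. This proves (b).

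\medskip\noindent
\emph{Proof of (c).} By scaling and the strong Markov property, it suffices to take $j=1$ and $H(x)=1$. Up to the first meeting, $H$ is a martingale. It is thus enough to find $A$ and $c$ such that, with probability at least $c$, the first meeting occurs before $H$ reaches $A$, and $H\ge c$ at that time. Optional stopping then gives the claim with $\kappa=1-c^2$.

If all three particles are on one ray, wait until one reaches $0$. Otherwise the farthest one is at a distance of order $1$. Apply (S3) to it and to a particle on another ray, stopping as soon as some particle is at $0$. After relabelling, we have with probability at least $c$
$$X^1=0,\qquad X^2\in D_j,\qquad X^3\in D_k,\qquad|X^2|\le|X^3|=r,$$
with $r$ of order $1$.

Fix a small $\eps$. We next reach a state in which one particle is at least $1/\eps$ times as far from $0$ as each of the others. If $|X^2|\le\eps r$, this already holds. Otherwise, use (S2) to send $X^1$ onto a ray $D_i$. We take $i=j$ if $|c_{jk}|<1$, and any $i$ with $|c_{ij}|<1$ if $|c_{jk}|=1$. Two particles are now driven by $\pm W^j$, and the remaining one by a noise not proportional to $W^j$. By (S1), we can hold $W^j$ almost constant and push the remaining particle to distance $2r/\eps$.

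Let $R$ be the distance of the far particle from $0$. By Lemma \ref{hit} and scaling, if $\eps$ is small enough, then with probability at least $\frac12$ the two near particles meet before any particle has moved by $R/4$. At this meeting $H\ge c$. Until then, $H$ has stayed below a constant $A$.\qed

\end{document}
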